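# The exact range of Bott periodicity for free-fermion ground states with a compact symmetry group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy and Zirnbauer showed that, for a large number of bands, the homotopy classes of gapped free-fermion ground states in dimension $d$ and symmetry class $s$ correspond to those in dimension $d+1$ and class $s+1$. We prove such a correspondence for every compact Lie group of symmetries and determine its range of validity. The bijection is always induced by the diagonal map itself. Using Morse theory, we compute the exact connectivity of this map on every fixed-point set, for any number of bands. The resulting bound for bijectivity is optimal once the relevant multiplicities reach 8. For smaller multiplicities at most one dimension is left undecided.

## 1. Introduction

This article concerns the following problem. Let $G$ be a compact Lie group with two continuous homomorphisms $c,\chi:G\to\{\pm1\}$. Let $W\neq0$ be a finite-dimensional real orthogonal representation of $G$, and let $G$ act on operators by
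$$g\cdot u=c(g)\,g\,u\,g^{-1}.$$
Write $X=X(W)$ for the manifold of symmetric operators $h$ with $h^2=1$. Fix $K\in X$ with $g\cdot K=\chi(g)K$ for all $g$, and put
$$X_K=\{h\in X\mid hK=-Kh\},\qquad \Omega=\{\omega:[-\tfrac\pi2,\tfrac\pi2]\to X\mid \omega(\pm\tfrac\pi2)=\pm K\}.$$
The group acts on these continuous paths by $(g\cdot\omega)(t)=g\cdot\omega(\chi(g)t)$. The *diagonal map* is the equivariant embedding
$$\beta:X_K\to\Omega,\qquad \beta(h)(t)=h\cos t+K\sin t .$$
For which $G$-CW complexes $M$ does $\beta$ induce a bijection between homotopy classes of equivariant maps $M\to X_K$ and $M\to\Omega$? The representation $W$ is kept fixed.

### 1.1. Motivation

Up to sign, a point of $X$ is a flattened Hamiltonian. An equivariant map from momentum space $M$ to $X$ is therefore a gapped free-fermion ground state with symmetry $G$. We count the imaginary unit among the elements of $G$, so that unitary and anti-unitary symmetries are treated alike. The elements with $c(g)=-1$ express the Fermi constraint and the pseudo-symmetries. Crystalline symmetries enter through the action of $G$ on $M$.

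A map $M\to\Omega$ is a ground state in one more dimension, and $\chi$ records which symmetries reverse the new coordinate. For suitable finite groups, $\beta$ gives the two dimension-raising maps behind Kitaev's Periodic Table. Our question asks how many bands this periodicity needs.

### 1.2. Relation to previous work

Our starting point is the main result of Kennedy and Zirnbauer [KZ, §7], who build on a construction of Teo and Kane [TK]. For their classifying spaces $C_s(n)$ and a connected $\mathbb Z_2$-CW complex with $\dim M\ll n$, they prove
$$[SM,C_{s-1}(n)]_*^{\mathbb Z_2}\simeq[M,C_s(n)]_*^{\mathbb Z_2}\simeq[\tilde SM,C_{s+1}(2n)]_*^{\mathbb Z_2}.\tag{1.1}$$
Here $S$ and $\tilde S$ are the position-type and momentum-type suspensions. They show that the diagonal map gives the right-hand bijection for $s=2,6$, and they reach the other classes by a detour. They mention Morse theory as a possible direct route. They also give sufficient conditions for the addition of bands to be a bijection [KZ, §8].

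When arbitrary bands may be added, periodicity is a theorem of $K$-theory. This is due to Atiyah [At] and Karoubi [Ka], whose description by gradings we use. The twist $c$ is that of Freed and Moore [FM], and Gomi [Go] proved periodicity and the Thom isomorphism in their setting. Shiozaki and Sato [SS] treat crystalline symmetries of order two. These results are all stable.

At finite rank, the closest result for general groups is that of Bakuradze and Meyer [BM]. They give sufficient multiplicity conditions for stably isomorphic equivariant vector bundles to be isomorphic, and they too absorb the imaginary unit into the group. Their setting corresponds to $c=1$ and does not involve the Bott map.

Our method is Bott's [Bo, Mi1]; see Eschenburg and Hanke [EH] for a recent development of it. For a subgroup on which $\chi$ is trivial, the fixed-point sets are products of classical symmetric spaces, and our index bound amounts to Bott's estimates. Loop spaces of unitary groups with an involution are also studied by Tynan [Ty]. The new ingredients here are an index formula and an index inequality valid for all groups, including those that reverse paths, and the proof of optimality.

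### 1.3. Results

A point of $X_K$ fixed by a closed subgroup $H$ makes $W$ a module $Q$ over the group generated by $H$, $K$ and $h$. Let $\langle S,Q\rangle$ be the real dimension of the space of module maps $S\to Q$. In Section 2 we attach two integers $a_1(S),a_\chi(S)\in\{0,\dots,4\}$ to each irreducible module $S$. We also divide the irreducibles into *blocks* of at most four.

The first result (Theorem 3.5) is the exact connectivity of $\beta$ on every fixed-point set. The first relative homotopy occurs in degree
$$\iota(Q)=\min_S\big[\langle S,Q\oplus S\rangle-a_1(S)-a_\chi(S)\big].$$
The minimum runs over the blocks that meet $Q$, with one degenerate kind of block omitted. There is no hypothesis on the size of $W$.

The second and main result (Theorem 5.1) is that $\beta$ induces a bijection, for fixed symmetry labels, whenever each cell $G/H\times D^d$ of $M$ satisfies
$$d<b(Q)=\min_S\big[\langle S,Q\oplus S\rangle-a_1(S)-\max\{1,a_\chi(S)\}\big].\tag{1.2}$$
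Here $S$ runs over all blocks that meet $Q$. Other blocks impose no condition, so the theorem also covers systems that are not stable in the sense of equivariant $K$-theory.

The third result (Theorem 6.1) is that these bounds are optimal for every group. Surjectivity always fails in dimension $\iota(Q)$. Bijectivity fails in dimension $b(Q)$ if the numbers $\langle S,Q\rangle$ in (1.2) are at least 8.

In the setting of (1.1), this shows that the diagonal map is bijective in all eight classes. It also replaces "$\dim M\ll n$" by explicit conditions, which are necessary and sufficient from multiplicity 8 on (Theorem 7.1).

Two questions are not settled here. For multiplicities below 8 we do not always decide injectivity in the single dimension $\iota(Q)-1$. We also add one dimension at a time, so symmetries that rotate several *new* coordinates into one another are not covered. The action on $M$ itself is arbitrary.

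### 1.4. Plan of paper

Section 2 introduces the modules and a homotopy invariant of paths. Section 3 contains the Morse theory, and Section 4 treats the addition of bands. The main theorem is proved in Section 5 and shown to be optimal in Section 6. Section 7 specializes to the eight real symmetry classes.

## 2. From symmetries to modules

Fix a closed subgroup $H\subset G$ and put $H_0=H\cap\ker\chi$. A pair $(Y,Y_0)$ is called *$d$-connected* if every map $(D^j,S^{j-1})\to(Y,Y_0)$ with $j\le d$ can be deformed into $Y_0$ relative to the boundary.

### 2.1. Modules and blocks

A *module* is a finite-dimensional real orthogonal representation of $H$ with two anticommuting symmetric involutions $K,h$ such that $g\cdot K=\chi(g)K$ and $g\cdot h=h$. Modules are representations of a compact group $\hat H$ whose elements are the symbols $\pm g,\pm gK,\pm gh,\pm gKh$. Hence they are orthogonal sums of irreducibles and are determined by their characters. A symmetric endomorphism of an irreducible module is a scalar.

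We write direct sums additively and extend $\langle V,V'\rangle=\dim_{\mathbb R}\mathrm{Hom}(V,V')$ to a symmetric bilinear form on virtual modules. For irreducible $S$, the number $\delta(S)=\langle S,S\rangle$ is 1, 2 or 4.

Let $\bar V$ be obtained from $V$ by replacing $h$ with $-h$. Let $\chi V$ be obtained by replacing each $g$ with $\chi(g)g$. These two involutions commute and preserve $\langle\,,\rangle$. We put
$$\rho=1+\chi,\qquad\text{so that}\qquad\chi\rho=\rho,\quad\rho^2=2\rho .$$
The *block* of an irreducible $S$ is the set of isomorphism classes $\{S,\bar S,\chi S,\chi\bar S\}$.

For $\eta\in\{1,\chi\}$, let $P_\eta(S)$ be the space of operators $u$ on $S$ that anticommute with $h$ and $K$ and satisfy $g\cdot u=\eta(g)u$. It is closed under transposition, and $u\mapsto hu$ identifies it with $\mathrm{Hom}(\bar S,\eta S)$. Let $a_\eta(S)$ be the dimension of its skew-symmetric part. Let $\tau(S)$ be the sum of the dimensions of the symmetric parts of $P_1(S)$ and $P_\chi(S)$. If $\chi|_H=1$, the same space is counted twice. Then
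$$a_1(S)+a_\chi(S)+\tau(S)=\langle\bar S,\rho S\rangle.\tag{2.1}$$
The numbers $\delta,a_1,a_\chi,\tau$ are constant on each block, and $a_\eta\le\delta$.

The *type* of a point $h\in X_K^H$ is the isomorphism class $Q$ of the module $(W,K,h)$. The points of type $Q$ form an open and closed subset $X_Q^H$, which we always assume to be non-empty. The group $Z(W)$ of orthogonal operators commuting with $H$ and $K$ acts transitively on it.

**Definition 2.1.** For irreducible $S$ put
$$\iota_Q(S)=\langle S,Q+S\rangle-a_1(S)-a_\chi(S),\qquad \nu_Q(S)=\langle S,Q+S\rangle-a_1(S)-1 .$$
A block *meets* $Q$ if one of its members occurs in $Q$. It is *idle* if it contributes exactly one irreducible summand $A$ to $Q$, and $\bar A$ is isomorphic to neither $A$ nor $\chi A$.

Let $\nu(Q)$ be the minimum of $\nu_Q$ over all members of the blocks meeting $Q$. Let $\iota(Q)$ be the minimum of $\iota_Q$ over all members of the non-idle blocks meeting $Q$, or $\infty$ if there are none. Put $b(Q)=\min\{\iota(Q),\nu(Q)\}$.

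This agrees with (1.2), because $a_\chi=0$ on an idle block.

### 2.2. The charge of a path

We extend the notion of type to paths. The *charge* of $\omega\in\Omega^H$ is the function $\mathrm{ch}$ on $\hat H$, odd under $-1$, with $\mathrm{ch}(g)=\operatorname{tr}g$, $\mathrm{ch}(gK)=\operatorname{tr}gK$, and
$$\begin{aligned}\mathrm{ch}(gh)&=\operatorname{tr}\big(g\,\omega(0)\big)&&\text{if }\chi(g)=-1,\ c(g)=1,\\ \mathrm{ch}(gKh)&=\frac1\pi\int_\omega\operatorname{tr}(g\,dx\,x)&&\text{if }\chi(g)=1,\ c(g)=-1.\end{aligned}$$
For all other $g$ we set $\mathrm{ch}(gh)=0$, respectively $\mathrm{ch}(gKh)=0$.

**Lemma 2.2.** *The charge is well defined and locally constant on $\Omega^H$.*

*Proof.* Tangent vectors to $X$ at $x$ anticommute with $x$, and any operator anticommuting with $x$ is traceless.

In the first case, $\omega(0)$ lies in the manifold of those $x\in X$ that commute with $g$. For a tangent vector $\xi$ the operator $g\xi$ anticommutes with $x$. So $\operatorname{tr}gx$ is locally constant there.

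In the second case, $\omega$ runs in the manifold of those $x\in X$ that anticommute with $g$. For tangent vectors $\xi,\xi'$ the operator $g\xi\xi'$ anticommutes with $x$. So the form $\operatorname{tr}(g\,dx\,x)$ is closed. Its integral is therefore defined on continuous paths and is invariant under homotopies with fixed end points. ∎

Let $\Omega^H_Q$ be the open and closed set of paths whose charge is the character of $Q$.

## 3. Morse theory for the diagonal map

We give $X$ the metric $\operatorname{tr}\xi^2$ and identify $X_K$ with its image under $\beta$.

### 3.1. Fixed geodesics

**Lemma 3.1.** *The geodesics in $\Omega^H$ are the paths*
$$\omega(t)=\cos(t\Lambda)\,h+\sin(t\Lambda)\,K,\tag{3.1}$$
*where $h\in X_K^H$, the module $(W,K,h)$ is an orthogonal sum of irreducibles $S_i$, and $\Lambda$ acts on $S_i$ by $\lambda_i=1+4m_i$ with $m_i\in\mathbb Z$. Such a geodesic lies in $\Omega_Q^H$ if and only if*
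$$Q=\sum_i\big(S_i+m_i\,\rho\,(S_i-\bar S_i)\big).\tag{3.2}$$

*Proof.* A geodesic ending at $K$ has the form $e^{(t-\pi/2)Y}K$ with $Y$ skew and $YK=-KY$. It starts at $-K$ exactly when the eigenvalues of $-Y^2$ are odd squares. Let $\Lambda$ be the square root of $-Y^2$ with spectrum in $1+4\mathbb Z$. Then $J=Y\Lambda^{-1}$ is a complex structure anticommuting with $K$. We get $h:=\omega(0)=KJ\in X_K$ and $\omega(t)=e^{t\Lambda J}h$, which is (3.1).

The pair $(h,\Lambda)$ is determined by $\omega$, and $g\cdot\omega$ corresponds to $(g\cdot h,\,g\Lambda g^{-1})$. This gives the first assertion.

We compare the charge with the character of the right side of (3.2). They agree on $g$ and $gK$, since $S_i$ and $\bar S_i$ differ only in $h$. On $y=gh$ or $y=gKh$ the character equals
$$\sum_i\big(1+2m_i(1+\chi(g))\big)\operatorname{tr}(y|_{S_i}).$$
These traces vanish unless $y$ commutes with both $h$ and $K$. For $y=gh$ this means $c(g)=1$, $\chi(g)=-1$, and the sum is $\operatorname{tr}gh$. For $y=gKh$ it means $c(g)=-1$, $\chi(g)=1$, and the sum is $\operatorname{tr}g\Lambda Kh$. Both values agree with the charge, because $\dot\omega\,\omega=\Lambda Kh$. ∎

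The energy of (3.1) is $\pi\operatorname{tr}\Lambda^2$. Hence the set of absolute minima in $\Omega^H_Q$ is given by $\Lambda=1$, and it equals $X_K\cap\Omega^H_Q=X^H_Q$.

### 3.2. The index

For $m\in\mathbb Z$ define
$$\phi(m)=\max\{m,-m-1\},\qquad\psi(m)=|m|\rho-1\quad(m\ne0),\qquad\psi(0)=0 .$$

**Lemma 3.2.** *The index of the geodesic (3.1) in $\Omega^H$ is*
$$\operatorname{ind}\omega=\sum_{i<j}e_{ij}+\sum_i\phi(2m_i)\,\tau(S_i),\tag{3.3}$$
*where*
$$e_{ij}=\phi(m_i+m_j)\,\langle\bar S_i,\rho S_j\rangle+\langle S_i,\psi(m_i-m_j)S_j\rangle\ \ge0 .$$

*Proof.* Put $Y=\Lambda J$ with $J=Kh$. Write a variation field as $e^{tY/2}\zeta(t)e^{-tY/2}$, where $\zeta(t)$ is symmetric, anticommutes with $h$, and vanishes at $t=\pm\pi/2$. Constant $\zeta$ corresponds to parallel transport. The tangent vector $\zeta$ corresponds to the skew operator $\zeta h$, and $[Y,\zeta h]=(Y\zeta+\zeta Y)h$. The curvature formula for a symmetric space thus gives the index form
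$$\int\Big(|\dot\zeta|^2-\tfrac14|Y\zeta+\zeta Y|^2\Big)\,dt .$$
Since $gYg^{-1}=\chi(g)Y$, the field is tangent to $\Omega^H$ exactly when $g\cdot\zeta(\chi(g)t)=\zeta(t)$ for all $g\in H$.

Expand $\zeta$ in the modes $\sin l(t+\frac\pi2)$, $l\ge1$, which have parity $(-1)^{l-1}$. Decompose each coefficient into blocks $u:S_i\to S_j$ with $i\le j$. Decompose each block further into parts that anticommute or commute with $K$. Invariance becomes $g\cdot u=\chi(g)^{l-1}u$. The index form is diagonal in this decomposition. On each part it has the sign of $l^2-\kappa^2$, with $\kappa$ as follows.

*Suppose $u$ anticommutes with $K$.* Then it commutes with $J$, and
$$\kappa=\tfrac12|\lambda_i+\lambda_j|=2\phi(m_i+m_j)+1 .$$
There are $\phi(m_i+m_j)$ negative modes of each parity. For $i<j$, the map $u\mapsto hu$ identifies the admissible $u$ with $\mathrm{Hom}(\bar S_i,\chi^{l-1}S_j)$. This gives the first term of $e_{ij}$. For $i=j$ the block must be symmetric, which gives $\phi(2m_i)\tau(S_i)$.

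*Suppose $u$ commutes with $K$.* Then it anticommutes with $J$, and $\kappa=\frac12|\lambda_i-\lambda_j|=2|m_i-m_j|$. The map $u\mapsto Ku$ identifies the admissible $u$ with $\mathrm{Hom}(S_i,\chi^lS_j)$. Since $\sum_{1\le l<\kappa}\chi^l=\psi(m_i-m_j)$, this gives the second term of $e_{ij}$. There is no contribution for $i=j$. ∎

### 3.3. The smallest index

The next lemma is the key step. It compares the index (3.3) with the constraint (3.2) term by term.

**Lemma 3.3.** *Every non-minimal geodesic in $\Omega_Q^H$ has index at least $\iota(Q)$.*

*Proof.* Choose $i$ with $m:=m_i\neq0$, and put $A=S_i$. By (3.2), $Q+\bar Q=\sum_j(S_j+\bar S_j)$, so the block of $A$ meets $Q$. If this block were idle, $A$ would be the only $S_j$ in it. The part of $\rho Q$ in the block would then be $(1+2m)\rho A-2m\rho\bar A$, which has a negative multiplicity. So the block is not idle, and it suffices to find a member $S$ of it with $\operatorname{ind}\omega\ge\iota_Q(S)$.

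For such an $S$ put $w_j=\langle S,\,S_j+m_j\rho(S_j-\bar S_j)\rangle$, so that $\sum_jw_j=\langle S,Q\rangle$. Put also
$$\Delta=\langle A,\rho A\rangle-\langle\bar A,\rho A\rangle=\tfrac14\big\langle\rho(A-\bar A),\rho(A-\bar A)\big\rangle\ge0 .$$
We shall choose $S$ so that
$$e_{ij}\ge w_j\quad(j\ne i),\qquad -w_i\ge\Delta-\langle A,\chi A\rangle.\tag{3.4}$$
Inequalities between integer combinations of $1$ and $\chi$ are meant coefficientwise.

*Case $m<0$.* Take $S=\chi A$. Then
$$w_j=\langle A,(\chi+m_j\rho)S_j\rangle-m_j\langle\bar A,\rho S_j\rangle .$$
We have $\phi(m+m_j)\ge-m-m_j-1\ge-m_j$ and $\psi(m-m_j)\ge(m_j-m)\rho-1\ge\chi+m_j\rho$. Hence $e_{ij}\ge w_j$. Moreover $-w_i=|m|\Delta-\langle A,\chi A\rangle$.

*Case $m>0$.* Choose $\eta\in\{1,\chi\}$ with $\langle\bar A,\eta A\rangle\le\langle A,\chi A\rangle$. If $A\cong\chi A$, either choice works. Otherwise $\bar A$ cannot be isomorphic to both $A$ and $\chi A$, so one choice makes the left side zero. Take $S=\eta\bar A$. Then
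$$w_j=\langle\bar A,(\eta+m_j\rho)S_j\rangle-m_j\langle A,\rho S_j\rangle .$$
We have $\phi(m+m_j)\rho\ge(1+m_j)\rho\ge\eta+m_j\rho$ and $\psi(m-m_j)\ge(m-m_j)\rho-1\ge-m_j\rho$. Hence $e_{ij}\ge w_j$. Moreover $-w_i=m\Delta-\langle\bar A,\eta A\rangle$.

This proves (3.4) in both cases. All terms of (3.3) are non-negative, and $\phi(2m)\ge1$. Therefore
$$\operatorname{ind}\omega\ge\sum_{j\ne i}w_j+\tau(A)\ge\langle S,Q\rangle+\langle A,A\rangle-\langle\bar A,\rho A\rangle+\tau(A).$$
By (2.1) the right side is $\iota_Q(S)$. ∎

**Lemma 3.4.** *If $\iota(Q)<\infty$, some non-minimal geodesic in $\Omega^H_Q$ has index $\iota(Q)$.*

*Proof.* Every solution $(S_i,m_i)$ of (3.2) defines a geodesic in $\Omega^H_Q$, because $\bigoplus S_i$ becomes isomorphic to $W$ when $h$ is forgotten. Let $S$ attain the minimum $\iota(Q)$, and put $\delta=\delta(S)$. Within its block, $S$ has the smallest multiplicity in $Q$.

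Suppose first that $V=Q+S-\rho\bar S$ has no negative multiplicity. Take $\chi S$ with $m=-1$, and the summands of $V$ with $m=0$. This solves (3.2). Since $\phi(-1)=\phi(0)=0$ and $\psi(\pm1)=\chi$, the index is $\langle S,V\rangle+\tau(S)=\iota_Q(S)$. This covers the cases $\bar S\cong S$ and $\bar S\cong\chi S$. Indeed, there $V=Q-\chi S$ and the block is $\{S,\chi S\}$, so $\chi S$ occurs in $Q$.

In the remaining cases the block consists of two disjoint halves $\{S,\chi S\}$ and $\{\bar S,\chi\bar S\}$, we have $a_1=a_\chi=\tau=0$, and $Q$ does not contain $\rho\bar S$. As the block is not idle, it contributes at least two summands to $Q$. We let the $S_i$ be the summands of $Q$, and give non-zero values $m_i$ to two of them.

If $\chi S\cong S$, then $S$ and $\bar S$ each occur exactly once, and $\iota(Q)=2\delta$. Give both $m=-1$. This solves (3.2), and the index is $\langle\bar S,\rho\bar S\rangle=2\delta$.

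If $\chi S\not\cong S$, then one of $\bar S,\chi\bar S$ is absent from $Q$. By minimality $S$ is absent too, so $\iota(Q)=\delta$. At most one member of each half occurs, and hence all $\langle S_i,\chi S_j\rangle$ vanish within the block. If both halves occur, give $m=-1$ to one summand from each. If only one half occurs, give $m=1$ and $m=-1$ to two of its summands. In either case (3.2) holds. The chosen pair contributes $\delta$ to (3.3), and all other terms vanish. ∎

### 3.4. Connectivity

We use the following known result.

> **Tautness theorem.** Let $U$ be a compact connected Lie group with a bi-invariant metric, and let $\theta,\theta'$ be isometric automorphisms of $U$ with square one. Let $R$ be an orbit of the identity component of $U^{\theta'}$ in $C=U/U^\theta$. For every $x\in C$, the energy on the space of $H^1$-paths from $R$ to $x$ is a Morse–Bott function. If $x$ is not a focal point of $R$, it is a perfect Morse function over $\mathbb Z_2$.

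The action is variationally complete by Hermann [He], so its orbits are taut by Bott and Samelson [BS]. The Morse–Bott property of taut submanifolds is due to Terng and Thorbergsson [TT]. See also [Wi, §1].

It follows that for *every* $x$, each regular sublevel set $\mathcal P_x^{\le e}$ of the path space $\mathcal P_x$ injects in mod 2 homology. To see this, choose $\epsilon>0$ such that $[e,e+2\epsilon]$ contains no critical value. Take a non-focal point $x'$ close to $x$ and a regular value $e'$ for $x'$ close to $e+\epsilon$. Appending the short geodesic between $x$ and $x'$ gives maps
$$\mathcal P_x^{\le e}\to\mathcal P_{x'}^{\le e'}\to\mathcal P_x^{\le e+2\epsilon}.$$
Their composite is homotopic to the inclusion, which is a homotopy equivalence. So the first map is injective in homology. By perfectness, so is its composite with the inclusion into $\mathcal P_{x'}\simeq\mathcal P_x$.

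**Theorem 3.5.** *Put $\iota=\iota(Q)$. The pair $(\Omega^H_Q,X^H_Q)$ is $(\iota-1)$-connected. If $\iota<\infty$, the map*
$$\beta_*:H_\iota(X_Q^H;\mathbb Z_2)\to H_\iota(\Omega_Q^H;\mathbb Z_2)$$
*is not surjective. In particular, the pair is then not $\iota$-connected.*

*Proof.* Let $U$ be the identity component of the group of orthogonal operators commuting with $H_0$, and let $\theta$ be conjugation by $K$. If $\xi$ is tangent to $X^{H_0}$ at $x$, then $\xi x$ lies in the Lie algebra of $U$. So the component $C$ of $X^{H_0}$ through $K$ is $U/U^\theta$.

If $H=H_0$, then $\Omega^H$ is the space of paths in $C$ from $R=\{-K\}$ to $K$, and we take $\theta'=\theta$. Otherwise, restriction to $[0,\pi/2]$ identifies $\Omega^H$ with the space of paths in $C$ from $X^H\cap C$ to $K$. In that case let $\theta'$ be conjugation by an element of $H\setminus H_0$. By the same Lie algebra argument, each component $R$ of $X^H\cap C$ is an orbit of the identity component of $U^{\theta'}$.

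Thus the tautness theorem applies. Passing to $H^1$-paths does not change the weak homotopy type. Hence $\Omega_Q^H$ is built from $X^H_Q$ by attaching the negative disc bundles of the non-minimal critical manifolds. These have rank at least $\iota$ by Lemma 3.3, which proves the first claim.

Let $\Omega'\subset\Omega''$ be the sublevel sets just below and just above the geodesic of Lemma 3.4. By the Thom isomorphism, $H_\iota(\Omega'',\Omega';\mathbb Z_2)\ne0$. Both sublevel sets inject into $\Omega^H_Q$ in homology. So the image of $H_\iota(\Omega')$ is a proper subspace of the image of $H_\iota(\Omega'')$. Since $X^H_Q\subset\Omega'$, the second claim follows. ∎

## 4. Stability bounds

Connectivity alone gives injectivity below dimension $\iota-1$. To gain the last dimension, we study the addition of bands. The next lemma extends the case-by-case bounds of [KZ, §8] to all groups.

**Lemma 4.1.** *Let $S$ be an irreducible module, with involution $h_S$. Then*
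$$X^H_Q(W)\to X^H_{Q+S}(W\oplus S),\qquad h\mapsto h\oplus h_S,$$
*is a $\nu_Q(S)$-connected inclusion.*

*Proof.* Call the target $\mathcal Y$. Consider on it the function $\operatorname{tr}(he)$, where $e=0\oplus h_S$. Its gradient is $\frac12(e-heh)$. A critical point therefore commutes with $e$, and hence with the projector $e^2$ onto $S$. So it has the form $h'\oplus h''$, where $h''h_S$ is a symmetric endomorphism of the module $S$. Thus $h''=\pm h_S$.

Consequently there are only two critical sets, $\mathcal Y_\pm=\{h'\oplus\pm h_S\}$. The maximum set $\mathcal Y_+$ is the image of the inclusion. On $\mathcal Y_-$, which may be empty, $h'$ has type $Q+S-\bar S$.

A normal vector to $\mathcal Y_-$ consists of a symmetric element of $P_1(S)$ and an off-diagonal block $v:S\to W$ for which $h'v$ is a module map $S\to(W,K,h')$. So the codimension of $\mathcal Y_-$ is
$$\big(\langle\bar S,S\rangle-a_1(S)\big)+\langle S,Q+S-\bar S\rangle=\nu_Q(S)+1 .$$
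A disc of dimension at most $\nu_Q(S)$ with boundary in $\mathcal Y_+$ can be moved off $\mathcal Y_-$. The gradient flow then carries it into a tubular neighbourhood of $\mathcal Y_+$. ∎

**Lemma 4.2.** *Let $(M,M_0)$ be a $G$-CW pair. Let $f':M\to X_K(W')$ and $F:M\to X_K(W\oplus W')$ be $G$-maps, with $F$ of the form $f\oplus f'$ over $M_0$. Suppose that on each cell $G/H\times D^d$ outside $M_0$ the maps $f'$ and $F$ have types $Q'$ and $Q+Q'$, and that $d\le\nu_Q(S)$ for all irreducible $S\subset Q'$. Then $F$ is $G$-homotopic relative to $M_0$ to a map of the form $f\oplus f'$.*

*Proof.* We argue by induction over the skeleta. By the homotopy extension property, it suffices to deform the map $D^d\to X^H_{Q+Q'}$ of a single cell relative to its boundary. The disc is contractible, so $f'$ lifts over it to the transitive group $Z(W')$. After conjugating by this lift we may assume that $f'$ is constant. Now remove the summands of $Q'$ one at a time by Lemma 4.1. This is possible because $\nu_Q(S)$ does not decrease when $Q$ is enlarged. ∎

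**Remark 4.3.** Both lemmas and their proofs remain valid if $K$ is omitted from all definitions. The modules are then pairs $(V,h)$. Since $a_1\le\delta$, one always has $\nu_Q(S)\ge\langle S,Q\rangle-1$.

## 5. Bijection in homotopy for all $G$

Let $(M,M_0)$ be a $G$-CW pair, where $M_0$ may be empty, and let $f:M\to X_K$ be a $G$-map. Consider the $G$-maps $M\to X_K$ that agree with $f$ on $M_0$ and have the same type as $f$ at each point, with respect to the stabilizer of that point. Let $[M,X_K]_f$ be the set of their $G$-homotopy classes relative to $M_0$. Define $[M,\Omega]_f$ in the same way, using $\beta f$ and charges.

Types and charges are homotopy invariants. Fixing them amounts to fixing the symmetry labels and winding numbers of the bands. On each cell, $f$ has a constant type $Q$.

**Theorem 5.1.** *Consider the map $\beta_*:[M,X_K]_f\to[M,\Omega]_f$ and the cells $G/H\times D^d$ of $M$ outside $M_0$.*

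1. *If $d<\iota(Q)$ for all these cells, then $\beta_*$ is surjective.*
2. *If $d<\iota(Q)-1$ for all these cells, then $\beta_*$ is bijective.*
3. *If $d<b(Q)$ for all these cells, then $\beta_*$ is bijective.*

*Proof.* On a cell, a representative of a class in $[M,\Omega]_f$ is a map $D^d\to\Omega_Q^H$. By induction over the skeleta we may assume that its boundary lies in $X_K$, and hence in $X_Q^H$. If $d<\iota(Q)$, Theorem 3.5 deforms it into $X^H_Q$ relative to the boundary. This proves (1). The same argument for $M\times[0,1]$, relative to $M_0\times[0,1]\cup M\times\{0,1\}$, proves (2).

For (3), it remains to show injectivity. Let $F$ be a homotopy from $\beta f_0$ to $\beta f_1$ relative to $M_0$. Let $W'$ be the sum of $l$ copies of $W\oplus W\oplus\chi W\oplus\chi W$. Let $f':M\to X_K(W')$ be the sum of $l$ copies of $f\oplus(-f)\oplus f\oplus(-f)$. On each cell, $f'$ has type $Q'=l\rho(Q+\bar Q)$.

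The blocks meeting $Q+Q'$ are exactly those meeting $Q$, and each of their members occurs at least $l$ times in $Q+Q'$. Hence $\iota(Q+Q')\ge l-1$. The cell dimensions are bounded, since $b(Q)\le\dim W+3$. So for large $l$, part (2) applies to $F\oplus\beta f'$. It gives a homotopy from $f_0\oplus f'$ to $f_1\oplus f'$ in $X_K(W\oplus W')$, relative to $M_0$.

The relative cells of $M\times[0,1]$ have dimension $d+1\le\nu(Q)$, and $\nu(Q)\le\nu_Q(S)$ for all irreducible $S\subset Q'$. Lemma 4.2 therefore removes $f'$ and yields a homotopy from $f_0$ to $f_1$. ∎

**Example 5.2.** For general groups, a large total number of bands does not suffice. Let $G=\mathbb Z_4\times\mathbb Z_2$ act on $W=\mathbb C^{2r}$ by $\mathrm i$ and by a unitary involution $g_0$ of signature $(r,r)$. Put $c(\mathrm i)=\chi(\mathrm i)=1$, $c(g_0)=\chi(g_0)=-1$ and $K=g_0$. Then $X_K^G=\mathrm U_r$ and $Q=rS$, with $\delta=2$, $a_1=1$ and $a_\chi=0$. The module $\chi S$, on which $g_0=-K$, is absent. Hence $\iota(Q)=1$, and by the next theorem periodicity fails in dimension one for every $r$.

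## 6. Optimality of the bounds

Fix $H$ and $h_0\in X_Q^H$. For a based complex $P$, take
$$M=G/H\times P,\qquad M_0=G/H\times\{*\},\qquad f(gH,x)=g\cdot h_0 .$$
Then the map of Theorem 5.1 is $\beta_*:[P,X_Q^H]_*\to[P,\Omega_Q^H]_*$.

**Theorem 6.1.** *Put $\iota=\iota(Q)$ and $\nu=\nu(Q)$.*

1. *If $\iota<\infty$, then $\beta_*$ is not surjective for some finite complex $P$ of dimension $\iota$. For $\iota\ge1$ one may take $P$ connected.*
2. *Suppose that $\langle S,Q\rangle\ge8$ for all members $S$ of the blocks meeting $Q$. If $\nu<\iota$, then $\beta_*$ is not injective for $P=S^\nu$.*

*Under the multiplicity hypothesis of (2), Theorem 5.1(3) therefore fails in dimension $b(Q)$.*

*Proof.* (1) For $\iota=0$, Theorem 3.5 shows that $P=S^0$ works. For $\iota\ge1$, the group $H_\iota(\Omega^H_Q;\mathbb Z_2)$ is spanned by classes carried by connected finite complexes of dimension $\iota$. By Theorem 3.5, one of these complexes cannot be deformed into $X_Q^H$. Its component meets $X_Q^H$. After applying an element of $Z(W)$ and a homotopy, we may assume that the map is based.

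(2) No block is idle. Choose $S$ with $\nu_Q(S)=\nu$, and put $\mu=\langle S,Q\rangle$ and $\delta=\delta(S)$. Since $\nu<\iota\le\iota_Q(S)=\nu+1-a_\chi(S)$, we have $a_\chi(S)=0$.

We use the notation of the proof of Lemma 4.1. The set $\mathcal Y_-$ is non-empty because $\bar S$ occurs in $Q$. The boundary of a small normal disc to $\mathcal Y_-$ flows to a map
$$\alpha:S^\nu\to\mathcal Y_+=X^H_Q,$$
which is null-homotopic in $\mathcal Y$. Using $Z(W)$, we may assume that it is based at $h_0$. We show that $\alpha$ is essential while $\beta\alpha$ is not.

*Step 1: $\alpha$ is essential.* Otherwise there is a map $S^{\nu+1}\to\mathcal Y$ that meets $\mathcal Y_-$ exactly once, and transversally. Let $E\to\mathcal Y$ be the real vector bundle with fibres $E_h=\mathrm{Hom}\big(S,(W\oplus S,K,h)\big)$. Its rank is
$$N=\mu+\delta=\nu+1+a_1(S)>8 .$$

Let $\mathfrak a$ be the skew-symmetric part of $P_1(S)$. For $u\in\mathfrak a$ the operator $u^Tu$ is a scalar $|u|^2$. The operator $uh_S$ is symmetric, has square $|u|^2$, commutes with $H$ and $K$, and anticommutes with $h_S$. Regard $y=1+uh_S$ as a map $S\to W\oplus S$, and define a section of $E$ over $\mathcal Y\times\mathfrak a$ by
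$$\sigma(h,u)=y+h\,y\,h_S .$$

If $\sigma(h,u)=0$, then $hy=-yh_S$. It follows that $y^Ty=1+|u|^2+2uh_S$ commutes with $h_S$, which forces $u=0$. So the zero set of $\sigma$ is $\mathcal Y_-\times\{0\}$. There the derivative in the normal directions is
$$(\xi,u)\mapsto(\xi|_S+2u)\,h_S .$$
This is injective, because $\xi$ is symmetric and $u$ is skew. By dimension it is bijective.

For $|u|=1$, let $S_u$ be the $+1$-eigenspace of $uh_S$. Then $S=S_u\oplus h_SS_u$. Restriction to $S_u$ identifies $E_h$ with the space of maps $S_u\to W\oplus S$ commuting with $H$ and $K$, and this space does not depend on $h$. Under this identification $\sigma(h,u)$ is twice the inclusion of $S_u$.

Now pull $E$ and $\sigma$ back to $S^{\nu+1}\times\{|u|\le1\}$. By the last paragraph, both descend to the quotient in which $S^{\nu+1}\times\{u\}$ is collapsed for each $u$ with $|u|=1$. This quotient is the join $S^{\nu+1}*S^{a_1(S)-1}=S^N$. If $\mathfrak a=0$, nothing is collapsed and $N=\nu+1$.

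We have obtained a bundle of rank $N$ over $S^N$ with a section that has a single, transversal zero. Its Stiefel–Whitney class $w_N$ is non-zero. By Milnor's theorem [Mi2], a real vector bundle over $S^N$ can have $w_N\ne0$ only for $N=1,2,4,8$. This is a contradiction.

*Step 2: multiplicities double when $K$ is forgotten.* Let $L$ be $H$ or $H_0$. Regard $S$ and $Q$ as $L$-modules without $K$, as in Remark 4.3. We claim that every irreducible summand $T$ of $S|_L$ satisfies
$$\langle T,Q|_L\rangle\ge2\mu.\tag{6.1}$$
The space $\mathrm{Hom}(T,S|_L)$ is a non-zero vector space over $\mathrm{End}(S)$, so its real dimension is at least $\delta$.

Suppose first that $\chi\bar S\not\cong S$. Each of these two modules occurs at least $\mu/\delta$ times in $Q$, because $S$ has the smallest multiplicity in its block. The operator $Kh$ makes them isomorphic once $K$ is forgotten. This gives (6.1).

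Suppose now that $\chi\bar S\cong S$. The commutant of $H$ and $h$ on $S$ is $\mathrm{End}(S)\oplus KP_\chi(S)$, which has dimension $2\delta$. Since $a_\chi(S)=0$, the second summand consists of skew operators. So all symmetric elements of the commutant are scalars, and it is a division algebra. Hence $\mathrm{Hom}(T,S|_L)$ has dimension at least $2\delta$, and (6.1) follows again.

*Step 3: $\beta\alpha$ is null-homotopic.* Apply $\beta$ to a null-homotopy of $\alpha\oplus h_S$ in $\mathcal Y$. The result is an $H$-map
$$F:D^{\nu+1}\times[-\tfrac\pi2,\tfrac\pi2]\to X(W\oplus S),$$
where $H$ acts on the interval through $\chi$. On the whole boundary, $F$ splits off the summand $f'(x,t)=\beta(h_S)(t)$.

The cells of the domain have stabilizer $L=H$ or $L=H_0$. The types of $F$ and $f'$ on them are $(Q+S)|_L$ and $S|_L$, because $\beta(h)(t)$ is the conjugate of $h$ by $e^{tKh/2}$, which commutes with $H_0$. The cells have dimension at most
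$$\nu+2\le\mu+5\le2\mu-1 .$$
By (6.1), Lemma 4.2 and Remark 4.3, we can deform $F$ relative to the boundary until $f'$ splits off everywhere. The remaining summand is a null-homotopy of $\beta\alpha$ in $\Omega^H_Q$. ∎

## 7. Bijection in homotopy for the eight real classes

We recall the setting of [KZ]. The space $W=\mathbb C^{2n}$ carries an anti-unitary involution $\gamma$ and anticommuting unitary operators $J_1,\dots,J_s$ of square $-1$ that commute with $\gamma$. The space $C_s(n)$ consists of the complex subspaces $A$ that each $J_l$ maps onto the orthogonal complement $A^{\mathrm c}$. Its involution is $A\mapsto\gamma A^{\mathrm c}$, with fixed set $R_s(n)$. We fix a base point in $R_s(n)$.

Let $G_s$ be the finite group generated by a central element $-1$ and symbols $\mathrm i,\gamma,J_1,\dots,J_s$ with these relations. Put $c(\mathrm i)=1$ and $c(\gamma)=c(J_l)=-1$. Let $\varepsilon:G_s\to\{\pm1\}$ be the character that detects anti-linearity. Then $A\mapsto\Pi_A-\Pi_{A^{\mathrm c}}$ identifies $C_s(n)$ with $X^{\ker\varepsilon}$ as a $\mathbb Z_2$-space. The two suspension maps of [KZ] arise as follows.

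* **Position type.** Take $G=G_{s-1}$, $K=\mathrm iJ_s$ and $\chi=1$. Here $s=0$ is read as $s=8$.
* **Momentum type.** Take $G=G_{s+1}$, acting on $\mathbb C^2\otimes W$. Let $K$ be $\mathrm i$ times the imaginary generator of [KZ, §4.1], and put $\chi=\varepsilon$.

In both cases $X_K^{\ker\varepsilon}=C_s(n)$ and $X_K^G=R_s(n)$. In the second case this is the $(1,1)$ periodicity of [KZ, §4.1]. Our $\beta$ is their minimal geodesic through $A$, up to an affine change of parameter.

The table lists the component of $C_s(n)$ containing the base point, and its fixed set, as given in [KZ, §§3, 8]. We write $\mathrm{Gr}(p,q)=\mathrm U_{p+q}/\mathrm U_p\times\mathrm U_q$. For $s=2,6$ we put $r=\min(p,q)$. We assume $r\ge1$.

| $s$ | class | $C_s$ | $R_s$ | $\delta,a_1,a_\varepsilon$ | $b_1$ | $b_2$, momentum | $b_2$, position |
|---|---|---|---|---|---|---|---|
| 0 | D | $\mathrm{Gr}(r,r)$ | $\mathrm O_{2r}/\mathrm U_r$ | 2, 2, 0 | $2r+1$ | $2r-1$ | $2r-2$ |
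| 1 | DIII | $\mathrm U_{2r}$ | $\mathrm U_{2r}/\mathrm{Sp}_{2r}$ | 4, 3, 1 | $4r$ | $4r$ | $4r-2$ |
| 2 | AII | $\mathrm{Gr}(2p,2q)$ | $\mathrm{Sp}_{2p+2q}/\mathrm{Sp}_{2p}\times\mathrm{Sp}_{2q}$ | 4, 0, 0 | $4r+1$ | $4r+3$ | $4r+3$ |
| 3 | CII | $\mathrm U_{2r}$ | $\mathrm{Sp}_{2r}$ | 4, 1, 3 | $4r$ | $4r$ | $4r+2$ |
| 4 | C | $\mathrm{Gr}(r,r)$ | $\mathrm{Sp}_{2r}/\mathrm U_r$ | 2, 0, 2 | $2r+1$ | $2r$ | $2r+1$ |
| 5 | CI | $\mathrm U_r$ | $\mathrm U_r/\mathrm O_r$ | 1, 0, 1 | $2r$ | $r$ | $r$ |
| 6 | AI | $\mathrm{Gr}(p,q)$ | $\mathrm O_{p+q}/\mathrm O_p\times\mathrm O_q$ | 1, 0, 0 | $2r+1$ | $r$ | $r$ |
| 7 | BDI | $\mathrm U_r$ | $\mathrm O_r$ | 1, 1, 0 | $2r$ | $r-1$ | $r-1$ |

**Theorem 7.1.** *Let $M$ be a path-connected $\mathbb Z_2$-CW complex with a fixed base point. For every $s$, each of the maps*
$$\beta_*:[M,C_s(n)]^{\mathbb Z_2}_*\to[\tilde SM,C_{s+1}(2n)]^{\mathbb Z_2}_*,\qquad\beta_*:[M,C_s(n)]^{\mathbb Z_2}_*\to[SM,C_{s-1}(n)]^{\mathbb Z_2}_*$$
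*is bijective if $\dim M<b_1$ and $\dim M^{\mathbb Z_2}<b_2$, with $b_2$ taken from the corresponding column.*

*For $r\ge8$ this is exact. Given integers $0\le e\le d$, the map is bijective for all such $M$ with $\dim M\le d$ and $\dim M^{\mathbb Z_2}\le e$ if and only if $d<b_1$ and $e<b_2$.*

*Proof.* Let $G$ act on $M$ through $\varepsilon$. Let $M_0$ be the base point, and let $f$ be constant. As in [KZ], based classes of maps on the suspension are based classes of maps $M\to\Omega$, because the meridian through the base point is equivariantly contractible.

The conditions on types and charges hold automatically. For the subgroup $\ker\varepsilon$ this follows from Lemma 2.2 and the connectedness of $M$. For $G$ it then follows because anti-linear operators have real trace zero. So the maps in question are those of Theorem 5.1, and it remains to evaluate (1.2).

The irreducible modules are Clifford modules [ABS], and they can be read off from the table. In the Grassmannian cases there are two of them, $S$ and $\bar S$, and $a_1=0$. In the other cases there is only one, and $S\cong\bar S$. The number $\delta$ is 1, 2 or 4 according as the isotropy group $\mathrm{Aut}(Q)$ is orthogonal, unitary or symplectic.

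Free cells have $H=\ker\varepsilon$, on which $\chi$ is trivial, and $\delta=2$. For $\mathrm{Gr}(p,q)$ we get $b=2\min(p,q)+1$. For $\mathrm U_k$, the symmetric part of $P_1(S)$ is the tangent space of $\mathrm U_1$. So $a_1=a_\chi=1$ and $b=2k$. This is the column $b_1$.

Fixed cells have $H=G$. Multiplication by $\mathrm i$ shows that $\varepsilon S\cong S$. For $s=2,6$ it follows that $a_1=a_\varepsilon=0$. In the other six classes, $P_1(S)$ and $P_\varepsilon(S)$ both have dimension $\delta$. Their symmetric parts are the tangent and normal spaces of $R_s\subset C_s$ at $r=1$. Hence, with dimensions taken at $r=1$,
$$a_1=\delta-\dim R_s,\qquad a_\varepsilon=\delta-\dim C_s+\dim R_s .$$
This gives the fifth column. The last two columns are $\delta(r+1)-a_1-\max\{1,a_\chi\}$ for $\chi=\varepsilon$ and $\chi=1$. Theorem 5.1(3) now proves sufficiency.

For $r\ge8$, Theorem 6.1 supplies connected counterexamples $P$ for both subgroups. If $d\ge b_1$, take the one for $H=\ker\varepsilon$, and let $M=P\vee P$ with the two copies exchanged. If $e\ge b_2$, take the one for $H=G$, and let $M=P$ with the trivial action. ∎

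**Remark 7.2.** The stability bounds $d_1,d_2$ of [KZ, §8] are the values of $\nu(Q)$ for the two subgroups. One has $b_1=d_1$, but $b_2$ can be smaller than $d_2$. In class C, for example, $d_1=d_2=2r+1$, whereas $\iota(Q)=2r$ for the momentum-type map. By Theorem 6.1(1), the diagonal map then fails to be surjective for a complex inside the stable range of its source, for every $r$. The same happens for the position-type map in class DIII, and in class D for $r\ge2$.

**Remark 7.3.** Omitting $\gamma$ gives the complex classes A and AIII. Only the bound $b_1$ remains, equal to $2\min(p,q)+1$ for $\mathrm{Gr}(p,q)$ and to $2k$ for $\mathrm U_k$.

## References

[ABS] M. F. Atiyah, R. Bott, A. Shapiro, *Clifford modules*, Topology 3, suppl. 1 (1964), 3–38.

[At] M. F. Atiyah, *K-theory and reality*, Quart. J. Math. Oxford 17 (1966), 367–386.

[BM] M. Bakuradze, R. Meyer, *On equivariant embeddings of G-bundles*, arXiv:2511.00734.

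[Bo] R. Bott, *The stable homotopy of the classical groups*, Ann. of Math. 70 (1959), 313–337.

[BS] R. Bott, H. Samelson, *Applications of the theory of Morse to symmetric spaces*, Amer. J. Math. 80 (1958), 964–1029.

[EH] J.-H. Eschenburg, B. Hanke, *Bott–Thom isomorphism, Hopf bundles and Morse theory*, arXiv:2011.14368.

[FM] D. S. Freed, G. W. Moore, *Twisted equivariant matter*, Ann. Henri Poincaré 14 (2013), 1927–2023.

[Go] K. Gomi, *Freed–Moore K-theory*, arXiv:1705.09134.

[He] R. Hermann, *Variational completeness for compact symmetric spaces*, Proc. Amer. Math. Soc. 11 (1960), 544–546.

[Ka] M. Karoubi, *K-Theory: An Introduction*, Springer, 1978; *Equivariant K-theory of real vector spaces and real projective spaces*, arXiv:math/0509497.

[KZ] R. Kennedy, M. R. Zirnbauer, *Bott periodicity for $\mathbb Z_2$ symmetric ground states of gapped free-fermion systems*, arXiv:1409.2537.

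[Mi1] J. Milnor, *Morse Theory*, Princeton University Press, 1963.

[Mi2] J. Milnor, *Some consequences of a theorem of Bott*, Ann. of Math. 68 (1958), 444–449.

[SS] K. Shiozaki, M. Sato, *Topology of crystalline insulators and superconductors*, arXiv:1403.3331.

[TK] J. C. Y. Teo, C. L. Kane, *Topological defects and gapless modes in insulators and superconductors*, Phys. Rev. B 82 (2010), 115120.

[TT] C.-L. Terng, G. Thorbergsson, *Taut immersions into complete Riemannian manifolds*, in: Tight and Taut Submanifolds, MSRI Publ. 32, 1997.

[Ty] P. D. Tynan, *Equivariant Weiss calculus and loop spaces of Stiefel manifolds*, arXiv:1702.02928.

[Wi] S. Wiesendorf, *Taut submanifolds and foliations*, J. Differential Geom. 96 (2014), 457–505.
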